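\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prp}{Proposition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\Inv}{Inv}
\newcommand{\R}{\mathbb{R}}

\title[A root labeling of the shard intersection order]{A root labeling of the shard intersection order in the classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Petersen's theorem that the shard intersection order is EL-shellable in types $A_{n-1}$, $B_n$, and $D_n$. Every cover relation determines a positive root, and from this root we obtain a single EL-labeling for all three types. The proof needs no classification of shards and no combinatorial model for their intersections.
\end{abstract}

\maketitle

\section{Introduction}

Reading \cite{R} cut the reflecting hyperplanes of a finite Coxeter group $W$ into cones called \emph{shards}, and proved that the intersections of shards are in bijection with $W$. Reverse containment of these intersections defines the \emph{shard intersection order} $(W,\leq)$. It is a lattice, graded by number of descents, with the noncrossing partition lattice as a sublattice.

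Bancroft \cite{B} found an EL-labeling of this order for the symmetric group, and Hanson \cite{H} later found another by way of $\tau$-exceptional sequences. The statement for all classical types is due to Petersen.

\begin{thm}[{\cite[Theorem 1]{P}}]\label{thm:EL}
For $W$ of type $A_{n-1}$, $B_n$, or $D_n$, the lattice $(W,\leq)$ is EL-shellable.
\end{thm}

Petersen works one type at a time. He lists the shards, encodes their intersections by ordinary, signed, or forked permutation pre-orders, and labels a cover by the position of the blocks that it merges. We replace the three models and the three labelings by one labeling, defined from a root $\beta(u,w)$ attached to each cover $u\prec w$. This root does not change on passing to a parabolic subsystem, so only intervals ending at the top element need attention. Two lemmas then finish the proof. The first identifies the cover with least label, and the second decides when two consecutive labels rise.

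The new argument also repairs a gap: the type $D_n$ labeling in the arXiv text of \cite{P} has no rising chain on a certain interval of $D_4$. We exhibit this interval in Section \ref{sec:further}.

The plan of building the rising chain greedily comes from \cite{B,P}. In type $A_{n-1}$, and up to conventions, the root $\beta(u,w)$ records the endpoints of the arc that Hanson attaches to a cover; see also the brick labeling of Barnard and Hanson \cite{BH}. Lemma \ref{lem:restrict} is an explicit form of \cite[Proposition 1.2]{R}, and the descent computation in Lemma \ref{lem:simple} is related to the $h$-complexes of Edelman and Reiner \cite{ER}. We prove both lemmas here. Beyond standard facts on root systems, we quote only Proposition \ref{prp:known}.

Section \ref{sec:roots} applies to every finite Coxeter group and defines $\beta(u,w)$. Section \ref{sec:shell} proves Theorem \ref{thm:EL}. We do not revisit the separate result of \cite{P} on symmetric boolean decompositions.

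\section{Roots attached to shard intersections}\label{sec:roots}

Let $\Phi$ be a finite root system in a Euclidean space $V$, not necessarily spanning $V$. Fix positive roots $\Phi^+$, simple roots $\alpha_s$ for $s\in S$, and the corresponding closed chamber $B$. We regard roots as linear forms on $V$, and identify $w\in W$ with the chamber $wB$.

The roots $w\alpha_s$ are the \emph{simple roots of $w$}. We call such a root an \emph{ascent} of $w$ if it is positive and a \emph{descent} if it is negative. Roots in $w\Phi^+$ are \emph{$w$-positive}, and $\Inv(w)$ is the set of positive roots that are not $w$-positive. Let $\Phi_w$ be the set of roots in the span of the descents of $w$, and put
\[ X_w=\Phi_w^{\perp},\qquad F(w)=wB\cap X_w. \]
The descents are the negatives of the simple roots of $\Phi_w$. Thus $\Phi_w^+\subseteq\Inv(w)$, and a positive root is in $\Inv(w)$ exactly when it is nonpositive on $F(w)$.

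A reflecting hyperplane $H'$ \emph{cuts} another, $H$, if in the rank two subsystem they determine, $H'$ belongs to a simple root and $H$ does not. The \emph{shards} in $H$ are the closed regions into which $H$ is divided by the hyperplanes cutting it. Let $C(w)$ be the intersection of the shards containing the facets of $wB$ given by its descents. Write $u\leq w$ if $C(u)\supseteq C(w)$, and $u\prec w$ for a cover.

\begin{prp}\label{prp:known}
\leavevmode
\begin{itemize}
\item[(a)] \emph{\cite[Propositions 1.1 and 4.7]{R}} The map $w\mapsto C(w)$ is a bijection from $W$ to the set of intersections of shards. The order $(W,\leq)$ is graded. The rank of $w$ is the codimension of $C(w)$, which is the number of descents of $w$.
\item[(b)] \emph{\cite[Section 2.10]{STW}; see also \cite[Section 3.1]{BCHT}.} We have $u\leq w$ if and only if $\Phi_u\subseteq\Phi_w$ and $\Inv(u)\subseteq\Inv(w)$.
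\end{itemize}
\end{prp}

\subsection{Lower intervals}

Let $W_v$ be the reflection group of $\Phi_v$, and let $u|_v$ be the chamber of $\Phi_v$ containing $uB$.

\begin{lem}\label{lem:restrict}
The map $u\mapsto u|_v$ is an isomorphism from $[1,v]$ to $(W_v,\leq)$, and $u|_v$ has the same descents as $u$.
\end{lem}

\begin{proof}
For $x\in V$, let $C_x$ be the intersection of all shards containing $x$. It consists of the points that lie on every reflecting hyperplane $H$ through $x$ and are not strictly separated from $x$ by any hyperplane cutting such an $H$. If $x$ is a generic point of a shard intersection $C$, then $C_x\subseteq C$ has the same dimension as $C$, so $C_x=C$ by Proposition \ref{prp:known}(a).

We first show that
\begin{equation}\label{eq:inv}
\Inv(w)=\{\gamma\in\Phi^+ : \gamma\leq 0 \mbox{ on } C(w)\}.
\end{equation}
One inclusion follows from $F(w)\subseteq C(w)$. For the other, take $y\in C(w)$, and let $w'$ be the chamber whose inversions are the positive roots with $\gamma(y)\leq 0$. Every simple root of $w'$ vanishing at $y$ is a descent. So $F(w')$ lies in the smallest face of the arrangement containing $y$, and hence in $C(w)$. Therefore $C(w')\subseteq C(w)$, which gives $\Inv(w)\subseteq\Inv(w')$.

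Now fix a generic $y\in C(v)$, and define $C'_x$ like $C_x$ but using $\Phi_v$. Only hyperplanes of $\Phi_v$ pass near $y$, and they cut one another in $\Phi_v$ just as they do in $\Phi$. So for $x$ near $y$, the cones $C_x$ and $C'_x$ contain $y$ and agree near $y$. As $x$ varies near $y$, the $C_x$ run over all shard intersections containing $C(v)$, and the $C'_x$ run over all shard intersections of $\Phi_v$. Since $C_x\subseteq C_z$ is equivalent to $x\in C_z$, and likewise for $C'$, the map $C_x\mapsto C'_x$ is a well-defined order isomorphism. By convexity, a root of $\Phi_v$ is nonpositive on $C_x$ exactly when it is nonpositive on $C'_x$. Hence the isomorphism preserves $\Phi_u$, and by \eqref{eq:inv} it sends $u$ to $u|_v$.
\end{proof}

\subsection{Cover relations}

If $u\prec w$, then by Lemma \ref{lem:restrict} the simple roots of $u|_w$ are the descents of $u$ together with one ascent. We denote this ascent by $\beta(u,w)$. It is unchanged if $\Phi$ is replaced by $\Phi_v$ for any $v\geq w$.

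\begin{lem}\label{lem:simple}
Let $K\subseteq S$, and let $w$ be the longest element of the coset $uW_K$.
\begin{itemize}
\item[(a)] For $t\notin K$, the vector $w\alpha_t-u\alpha_t$ is a nonnegative combination of positive roots.
\item[(b)] Suppose the roots $u\alpha_s$, $s\in K$, are the descents of $u$ and one ascent $\alpha$. Then $u\prec w$ and $\beta(u,w)=\alpha$. Moreover, $w$ is the only cover of $u$ with $\alpha\in\Phi_w$.
\end{itemize}
\end{lem}

\begin{proof}
Since $w^{-1}u\in W_K$, we have $w^{-1}u\alpha_t=\alpha_t+\sum_{s\in K}c_s\alpha_s$ with $c_s\geq 0$. The roots $w\alpha_s$, $s\in K$, are negative, so applying $w$ gives (a).

In case (b), part (a) shows that $w$ has no further descents. So $\Phi_w$ is spanned by $\Phi_u$ and $\alpha$, and $\Inv(w)=\Inv(u)\cup\Phi_w^+$. By Proposition \ref{prp:known}, $u\prec w$, and $w\leq w'$ for every $w'\geq u$ with $\alpha\in\Phi_{w'}$.
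\end{proof}

We write $u^{\alpha}$ for the element in (b), and call it a \emph{simple cover} of $u$.

\section{Shellability in the classical types}\label{sec:shell}

A maximal chain in an edge-labeled interval is \emph{rising} if its labels weakly increase. An \emph{EL-labeling} \cite{Bj} is one in which each interval has exactly one rising maximal chain, whose label sequence lexicographically precedes that of every other maximal chain. Our rising chains will increase strictly, so the strict form of the definition is satisfied too.

\subsection{The labeling}

Let $V=\R^n$ with standard basis $e_1,\ldots,e_n$. A \emph{letter} is an integer $a$ with $|a|\leq n$. Put $e_0=0$, $e_{-a}=-e_a$, and $x_a=\langle x,e_a\rangle$. The classical positive roots are the vectors
\[ e_k-e_j,\qquad |j|<k\leq n, \]
where $j>0$ in type $A_{n-1}$ and $j\neq 0$ in type $D_n$. A root $e_b-e_a$ is positive exactly when $a<b$. From now on $\Phi$ is the intersection of one of these root systems with a subspace. This class is closed under passing to $\Phi_v$.

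The \emph{level} of $\pm(e_k-e_j)$ is $k$, the position of its last nonzero coordinate. Adding a nonnegative combination of positive roots to a positive root cannot lower this position. Letters $a$ and $b$ are in the same \emph{block} of $u$ if $x_a=x_b$ on $X_u$.

\begin{defn}
Let $u\prec w$, with $\beta(u,w)=e_k-e_j$ and $|j|<k$. Let $m$ be the size of the block of $k$ in $u$. Call the cover \emph{special} if this block contains $-j$, that is, if $\beta(u,w)=2x_k$ on $X_u$. Its label is
\[
\lambda(u,w)=\begin{cases}(k,\,-m,\,-j)&\mbox{if the cover is not special,}\\ (k,\,1-m,\,0)&\mbox{if it is special.}\end{cases}
\]
Labels are compared lexicographically.
\end{defn}

For example, in type $D_2$ the chain that begins with $e_2-e_1$ has labels $(2,-1,-1)$, $(2,-1,0)$. The chain that begins with $e_2+e_1$ has labels $(2,-1,1)$, $(2,-1,0)$. Both second steps are special, and only the first chain rises. Special covers exist only in type $D_n$, so a reader interested in the other types may skip every mention of them.

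\begin{prp}\label{prp:EL}
The map $\lambda$ is an EL-labeling of $(W,\leq)$.
\end{prp}

Two ascents $e_k-e_i$ and $e_k-e_j$ of the same element have inner product $1+\langle e_i,e_j\rangle\leq 0$, so $i=-j\neq 0$. Neither of the two simple covers is then special, because an ascent of $u$ does not vanish on $X_u$. This gives the following.

\begin{obs}\label{obs:least}
The simple covers of $u$ have distinct labels. The one with root $e_k-e_j$ has the least label exactly when every other ascent $\gamma$ of $u$ satisfies
\begin{equation}\label{eq:later}
\gamma \mbox{ is positive of level greater than } k,\quad\mbox{or}\quad \gamma=e_k+e_j \mbox{ with } j>0.
\end{equation}
\end{obs}

If $u$ is not the top element, let $f(u)$ be its simple cover with least label.

\subsection{The first chain}

\begin{lem}\label{lem:first}
If $u\prec w$ and $w\neq f(u)$, then $\lambda(u,f(u))<\lambda(u,w)$.
\end{lem}

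\begin{proof}
We may assume that $w$ is not a simple cover, so that $\beta=\beta(u,w)=e_k-e_j$ is not an ascent of $u$. We must find a simple cover with smaller label.

Draw an arrow $a\to b$ whenever $e_b-e_a$ is a simple root of $u$, and write $a\leadsto b$ if there is a nonempty path from $a$ to $b$. This is a strict partial order, and $a\leadsto b$ implies $-b\leadsto -a$. For $a\neq -b$, we have $a\leadsto b$ if and only if $e_b-e_a$ is a $u$-positive root. Indeed, a path telescopes, and a $u$-positive root that is not simple splits into two $u$-positive roots $e_c-e_a$ and $e_b-e_c$. In particular, $j\leadsto k$.

Take a generic $y\in F(w)$, so that $y_j=y_k$. For $j\leadsto a\leadsto k$ we claim:
\begin{itemize}
\item[(i)] if $a>k$, then $y_a<y_k$;
\item[(ii)] if $a<j$ and $a\neq -j$, then $y_a\geq y_k$, with equality only if $a=-k$.
\end{itemize}
The weak inequalities hold because $e_a-e_k$, respectively $e_j-e_a$, belongs to $\Inv(u)\subseteq\Inv(w)$. If $y_a=y_k$ and $a\neq -j,-k$, then $\beta=(e_a-e_j)+(e_k-e_a)$ is a sum of two $u$-positive roots of $\Phi_w$. This is impossible, as $\beta$ is a simple root of $u|_w$.

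Consider the letters $q$ on paths from $j$ to $k$ such that $y_q\geq y_k$ and $q$ is not in the block of $j$ in $u$. The letter $k$ is one of them. Choose $q$ minimal among them for $\leadsto$, and let $p\to q$ be the last step of a path from $j$ to $q$. By minimality, either $p$ is in the block of $j$ or $y_p<y_k$. In both cases $p$ and $q$ lie in different blocks of $u$, so $\alpha=e_q-e_p$ is an ascent of $u$. Thus $p<q$, and $q\leq k$ by (i).

Suppose that $p<j$. If $p\neq -j$, put $z=p$. If $p=-j$, then a path from $j$ to $-j$ has an interior letter $z$. Since $-z$ also lies on such a path, we may take $z\leq 0$. In both cases (ii) applies to $z$ and gives $y_z\geq y_k$. By the minimality of $q$, the letter $z$ is in the block of $j$. So $y_z=y_k$, and (ii) gives $z=-k$. We conclude that $p<j$ is possible only if $u\prec w$ is special and $p\in\{-j,-k\}$.

It follows that $-k\leq p<q\leq k$, so $\alpha$ has level at most $k$. If the level is less than $k$, we are done. Assume it equals $k$.

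If $u\prec w$ is special, then $u\prec u^\alpha$ is not. Otherwise $\alpha=\beta$ on $X_u$, and Lemma \ref{lem:simple}(b) would give $w=u^\alpha$. So $\lambda(u,u^\alpha)$ has the smaller second entry.

If $u\prec w$ is not special, then $p\geq j>-k$. Hence $q=k$, and $p>j$ since $\alpha\neq\beta$. So $\lambda(u,u^\alpha)$ has the smaller third entry, provided $u\prec u^\alpha$ is not special. Suppose it were, so that we are not in type $A_{n-1}$. Then $p$ is in the block of $-k$, which is not the block of $j$, and so $y_{-k}=y_p<y_k=y_j$. But $x_j\leq x_p=x_{-k}$ on $F(u)$. Hence the positive root $e_j-e_{-k}$ is in $\Inv(u)\subseteq\Inv(w)$, and $y_j\leq y_{-k}$, a contradiction.
\end{proof}

\subsection{Rises and falls}

\begin{lem}\label{lem:rise}
Let $u\prec w$, where $w$ is not the top element. Then $\lambda(u,w)<\lambda(w,f(w))$ if $w=f(u)$, and $\lambda(u,w)>\lambda(w,f(w))$ otherwise.
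\end{lem}

\begin{proof}
Write $\beta=\beta(u,w)=e_k-e_j$, and let $K$ be the set of $s$ for which $w\alpha_s$ is a descent. Let $u'$ be the element of $wW_K$ with $u'|_w=u|_w$. Its simple roots indexed by $K$ are $\beta$ and the descents of $u$. Fix $t\notin K$, and put $\gamma=w\alpha_t$ and $\gamma'=u'\alpha_t$. We claim that
\begin{equation}\label{eq:claim}
\begin{array}{l}
\lambda(u,w)<\lambda(w,w^\gamma)\ \mbox{ if $\gamma'$ satisfies \eqref{eq:later}, and}\\[2pt]
\lambda(u,w)>\lambda(w,w^\gamma)\ \mbox{ otherwise.}
\end{array}
\end{equation}

The claim implies the lemma. If $w=f(u)$, then $u'=u$, and every $\gamma'$ satisfies \eqref{eq:later} by Observation \ref{obs:least}. Conversely, if $\lambda(u,w)\leq\lambda(w,f(w))$, then every $\gamma'$ satisfies \eqref{eq:later} and so is positive. Thus $u'$ has the same descents as $u$. As $\Inv(u')\subseteq\Inv(w)$, we get $u'\leq w$, and Lemma \ref{lem:restrict} gives $u'=u$. Then $w=f(u)$ by Observation \ref{obs:least}.

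To prove \eqref{eq:claim}, note that the chambers $u'$ and $w$ are separated only by the $u'$-positive roots in $\Phi_w^+$. Each of these is a multiple of $\beta$ minus a nonnegative combination of positive roots, so it has level at most $k$. Reflections in these roots carry $u'$ to $w$, and hence $\gamma'$ to $\gamma$. Therefore $\gamma$ and $\gamma'$ agree on $X_w$ and have the same coordinates beyond the $k$th. This settles \eqref{eq:claim} if either has level greater than $k$. Assume both have level at most $k$. Let $E$ be the block of $k$ in $w$. It contains the distinct blocks of $k$ and $j$ in $u$, so $|E|\geq m+1$, where $m$ is the size of the block of $k$ in $u$.

Suppose that $\gamma'=e_k+e_j$ with $j>0$. Every other simple root of $u'$ has nonpositive inner product with both $e_k-e_j$ and $e_k+e_j$, and so is orthogonal to $e_j$. Thus $j$ is alone in its block of $u$, and $u\prec w$ is not special. On $X_w$ we have $\gamma=\gamma'=2x_k$, which is not identically zero. So $E$ is the block of $k$ in $u$ with just $j$ added. By Lemma \ref{lem:simple}(a), $\gamma$ has level $k$. Hence $w\prec w^\gamma$ is special, and
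\[ \lambda(u,w)=(k,-m,-j)<(k,-m,0)=\lambda(w,w^\gamma). \]

Conversely, suppose that $\lambda(u,w)\leq\lambda(w,w^\gamma)$. Then $\gamma$ has level $k$. The second entry of $\lambda(u,w)$ is at least $-m$, while that of $\lambda(w,w^\gamma)$ is at most $1-|E|\leq -m$. So equality holds throughout: only the second cover is special, $j$ is alone in its block of $u$, and the third entries give $j\geq 0$. On $X_w$, the form $\gamma'=\gamma=2x_k=2x_j$ is not identically zero. Hence $j>0$, and $\gamma'=e_a+e_b$ with $a,b\in E$.

The roots $e_c-e_d$ with $c,d\in E$ form a type $A$ component of $\Phi_w$, so the chamber $u'$ orders $E$ linearly. In this order $j$ immediately precedes $k$. Nothing precedes $j$, since no descent of $u$ involves $j$. The simple root $\gamma'$ has nonpositive inner product with every $u'$-positive root of $\Phi_w$, so $a$ and $b$ must be the first two letters of $E$. Thus $\gamma'=e_k+e_j$, and \eqref{eq:claim} is proved.
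\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:EL} and Theorem \ref{thm:EL}]
Let $u<v$. A label $\lambda(w,w')$ depends only on $\Phi_w$ and $\beta(w,w')$. By Lemma \ref{lem:restrict}, we may therefore replace $\Phi$ by $\Phi_v$ and assume that $v$ is the top element. The chain
\[ u\prec f(u)\prec f(f(u))\prec\cdots\prec v \]
precedes all other maximal chains lexicographically by Lemma \ref{lem:first}, and its labels strictly increase by Lemma \ref{lem:rise}. Let $u=u_0\prec\cdots\prec u_r=v$ be any rising chain. Then $u_r=f(u_{r-1})$, since $u_{r-1}$ has only one cover. If $u_{i+1}=f(u_i)$, then Lemma \ref{lem:rise} gives $u_i=f(u_{i-1})$. By descending induction, this is the chain displayed above.
\end{proof}

\section{Remarks and further questions}\label{sec:further}

Here is the interval mentioned in the introduction. In the arXiv text of \cite[Section 3.3]{P}, the blocks of $u\in D_n$ are numbered outward from the center. A merge of $d_i$ and $d_j$, with $|i|<j$, is labeled $j$ if $i\geq 0$, and $j$ plus the corank of $u$ if $i<0$. Write elements of $D_4$ as even signed permutations. The interval from the identity to $3\bar24\bar1$ has two maximal chains, with labels
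\[
1234\xrightarrow{\ 7\ }3\bar2\bar14\xrightarrow{\ 3\ }3\bar24\bar1,
\qquad
1234\xrightarrow{\ 8\ }\bar234\bar1\xrightarrow{\ 5\ }3\bar24\bar1.
\]
Neither rises. The reason is that merging $3$ with $\bar2$ carries $\bar1$ across the center, which changes the sign of the next merge. Under $\lambda$, the first chain has labels $(3,-1,2)$, $(4,-1,1)$, and the second has the same labels in reverse order. We have not compared the journal version of \cite{P}.

We do not settle Petersen's question about the exceptional types. Section \ref{sec:roots} applies to them, and so does the comparison of $\gamma$ with $\gamma'$ in Lemma \ref{lem:rise}, with levels taken along a chain of standard parabolic subsystems. The main obstacle is that an element can have several ascents of the same level. In the classical types the only such tie is the pair $e_k\pm e_j$, which the special covers resolve. Is there a rule that breaks these ties in every type?

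\begin{thebibliography}{99}

\bibitem{B} E. Bancroft, \emph{The shard intersection order on permutations}, arXiv:1103.1910.

\bibitem{BH} E. Barnard and E. J. Hanson, \emph{Exceptional sequences in semidistributive lattices and the poset topology of wide subcategories}, preprint, 2022.

\bibitem{BCHT} P. Baumann, F. Chapoton, C. Hohlweg, and H. Thomas, \emph{Chains in shard lattices and BHZ posets}, J. Comb. Algebra \textbf{2} (2018); arXiv:1609.03808.

\bibitem{Bj} A. Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{ER} P. H. Edelman and V. Reiner, \emph{$H$-shellings and $h$-complexes}, Adv. Math. \textbf{106} (1994).

\bibitem{H} E. J. Hanson, \emph{$\tau$-exceptional sequences and the shard intersection order in type A}, arXiv:2303.11517.

\bibitem{P} T. K. Petersen, \emph{On the shard intersection order of a Coxeter group}, arXiv:1108.5761.

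\bibitem{R} N. Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. \textbf{33} (2011), 483--530.

\bibitem{STW} C. Stump, H. Thomas, and N. Williams, \emph{Cataland: Why the Fu\ss?}, Mem. Amer. Math. Soc.; arXiv:1503.00710.

\end{thebibliography}

\end{document}
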